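\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cal}{\operatorname{Cal}}

\begin{document}

\title[Triangles and the autonomous metric]{Triangles and the autonomous metric
on the group of area-preserving diffeomorphisms of the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandenbursky and K\k{e}dra proved that the group of compactly supported
area-preserving diffeomorphisms of the disc, equipped with the autonomous
metric, contains a bi-Lipschitz copy of $\B Z^k$ for every $k$. We give a short
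self-contained proof. It records the shape of a moving triangle as a path in a
graph with three edges, and it rests on one integral inequality, used twice.
Each generator of the embedded group is an explicit product of two twists of
round discs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

Write $\B D^2\subset\B C$ for the open unit disc and $\B G=\Diff(\B D^2,\area)$
for the group of its smooth, compactly supported, area-preserving
diffeomorphisms. Elements of $\B G$ are extended to $\B C$ by the identity. An
element is \emph{autonomous} if it is the time-one map of the vector field
$X_H=(-\partial_yH,\partial_xH)$ for some smooth $H$ with compact support in
$\B D^2$. Integer powers of an autonomous element are again autonomous.

By Banyaga's work \cite{Ba}, the autonomous elements generate $\B G$. The least
number of them whose product is $f$ is the \emph{autonomous norm}
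$\|f\|_{\Aut}$, and the \emph{autonomous metric} is
$\B d_{\Aut}(f,g)=\|fg^{-1}\|_{\Aut}$. For $d\in\B Z^k$ put
$|d|=|d_1|+\dots+|d_k|$. We give a new proof of the main theorem of \cite{BK}.

\begin{mainthm}\label{T:main}
For each $k\geq1$ there are a homomorphism $\Psi\colon\B Z^k\to\B G$ and a
constant $c>0$ such that
$$
c\,|d|\leq\|\Psi(d)\|_{\Aut}\leq 2\,|d|\qquad\text{for all }d\in\B Z^k.
$$
In particular, $\Psi$ is injective, and it is bi-Lipschitz for the word metric
and the autonomous metric.
\end{mainthm}

\subsection{Remarks}
\hfill
\begin{enumerate}
\item
The original proof \cite{BK} combines four substantial results: the
Bestvina-Fujiwara theorem on quasi-morphisms of mapping class groups \cite{BF},
Ishida's injectivity theorem \cite{I}, a Reeb graph formula for Morse-type
Hamiltonians \cite{B}, and a continuity theorem derived from the $L^2$-estimate
of Gambaudo and Lagrange \cite{GL}.

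\item
Brandenbursky and Marcinkowski \cite{BM1} proved the analogous statement for
the entropy metric. This gives a second proof, because autonomous
diffeomorphisms of surfaces have zero entropy. It uses the curve complex, the
Bestvina-Fujiwara quasi-morphisms, an entropy estimate and a version of Ishida's
theorem.

\item
The proof below needs none of these results. Its tools are Sard's theorem, the
Jordan-Schoenflies theorem, the universal cover of a graph and elementary
integration. Banyaga's theorem serves only to make the norm finite.

\item
Several of the ideas are borrowed. Averaging over configurations of points is
due to Gambaudo and Ghys \cite{GG}. Our counting functions are variants of those
of Brooks \cite{Br} and Rolli \cite{R}. Brandenbursky, K\k{e}dra and Shelukhin
\cite{BKS} used similar functions on the torus, where they also inspected the
orbits of an autonomous flow without Morse approximation. Testing on twists of
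overlapping discs goes back to Ishida \cite{I} and appears in
\cite[Section 4]{BK}. The closest antecedent of Lemma~\ref{L:twists} is Kimura's
computation for three strands \cite[Section 4]{K}. In \cite{BM2,K} the error of
such a computation is bounded, for bounded cocycles, by the volume of an
exceptional set. Finally, coding the motion of a triangle by its collinear
positions is standard in the three-body problem \cite{MM}.
\end{enumerate}

\subsection{Comments on the proof of Theorem \ref{T:main}}

An isotopy from the identity to $f$ moves each triple $x$ of points. We turn
this motion into a word in two letters $L,R$ and let $q_n(f,x)$ be a signed
count of the blocks of $n$ equal letters. The central estimate,
Theorem~\ref{T:key}, says that
$$
\Bigl|\int_Y q_n(f,x)\,dx\Bigr|\leq 18\,\ell\,\vol(Y)
$$
if $f$ is a product of $\ell$ autonomous diffeomorphisms which preserve the
set~$Y$. To prove it, we move the three points along their orbits one at a time.
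Each then travels on a simple closed curve in a twice punctured plane, and such
a motion contributes a bounded amount.

When $Y$ is the set of all triples, the estimate bounds the autonomous norm from
below. When $Y$ is the set of triples meeting the thin collars in which our
twists are cut off, the \emph{same} estimate shows that the collars are
negligible. For the remaining triples the word can be read off directly. We
treat all $k$ generators together, so we need no injectivity theorem and no
comparison between discs of different sizes.

\section{The Gambaudo-Ghys construction for triangles}\label{S:construction}

\subsection{The shape of a triangle}

Let $X$ be the space of ordered triples $x=(x_1,x_2,x_3)$ of distinct points of
$\B C$, with indices taken modulo $3$. The oriented angle at $x_i$ is
$$
\theta_i(x)=\arg\frac{x_{i+2}-x_i}{x_{i+1}-x_i}\in\B R/2\pi\B Z .
$$
Let $\Theta$ be the graph with two vertices $v_+,v_-$ joined by three edges
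$e_1,e_2,e_3$ (Figure~\ref{F}). Each edge is a copy of $[\pi/2,3\pi/2]$ running
from $v_+$ to $v_-$, and $m_i$ denotes the midpoint of $e_i$.

Define $p\colon X\to\Theta$ as follows. At most one angle $\theta_i(x)$ lies in
$[\pi/2,3\pi/2]$. If there is one, $p(x)$ is the point of $e_i$ with coordinate
$\theta_i(x)$. Otherwise the triangle is acute, and $p(x)$ is $v_+$ or $v_-$
according as $x_1,x_2,x_3$ are in counterclockwise or clockwise order. The two
rules match along right triangles, so $p$ is continuous. It is invariant under
orientation-preserving similarities, and
\begin{equation}\label{eq:middle}
p(x)=m_i\iff x_i\text{ lies on the segment joining the other two points.}
\end{equation}
The complement of the three midpoints has two contractible components.
Counterclockwise triangles are sent to the component of $v_+$ and clockwise
ones to the component of $v_-$.

\begin{figure}[htb]
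\begin{tikzpicture}[scale=0.45]
\draw (0,0) circle (3);
\draw (0,-3)--(0,3);
\fill (0,3) circle (5pt) node[above] {$v_-$};
\fill (0,-3) circle (5pt) node[below] {$v_+$};
\fill (-3,0) circle (3pt) node[left] {$m_1$};
\fill (0,0) circle (3pt) node[right] {$m_2$};
\fill (3,0) circle (3pt) node[right] {$m_3$};
\begin{scope}[shift={(13,0)}]
\draw (-2,0) circle (3);
\draw (2,0) circle (3);
\node at (-2,3.7) {$A_j$};
\node at (2,3.7) {$B_j$};
\fill (-4,0) circle (4pt) node[below] {$y_1$};
\fill (0,0) circle (4pt) node[below] {$y_2$};
\fill (4,0) circle (4pt) node[below] {$y_3$};
\end{scope}
\end{tikzpicture}
\caption{The graph $\Theta$, and the discs used in Section \ref{SS:twists}.}
\label{F}
\end{figure}

\subsection{Counting runs}

The universal cover of $\Theta$ is a tree. Given a path $\gamma$ in $\Theta$,
lift it, join the ends of the lift by a segment of the tree, and project this
segment back. We call the result the \emph{reduced path} of $\gamma$. Write one
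letter for each vertex that the reduced path crosses, endpoints excluded:
$$
\begin{array}{c|cc}
 & e_i\to e_{i+1} & e_i\to e_{i-1}\\ \hline
\text{at }v_+ & L & R\\
\text{at }v_- & R & L
\end{array}
$$
This is the \emph{word} of $\gamma$. Its letters are the left and right turns in
Figure~\ref{F}. A \emph{run} is a maximal block of equal letters. For $n\geq1$
set
$$
q_n(\gamma)=\#\{\text{runs equal to }L^n\}-\#\{\text{runs equal to }R^n\}.
$$
For a path $\gamma$ in $X$ put $q_n(\gamma)=q_n(p\circ\gamma)$. The letter $L$
means that the obtuse angle passes to the next corner of the triangle in
counterclockwise order. Hence $q_n(\gamma)$ does not depend on the numbering of
the three points. We concatenate paths from left to right.

\begin{lem}\label{L:count}
The number $q_n(\gamma)$ depends only on the homotopy class of $\gamma$ relative
to its endpoints. For paths in $\Theta$ the following hold.
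\begin{enumerate}
\item $q_n(\gamma^{-1})=-q_n(\gamma)$.
\item $|q_n(\gamma\delta)-q_n(\gamma)-q_n(\delta)|\leq9$.
\item If $\gamma$ and $\delta$ are freely homotopic loops, then
$|q_n(\gamma)-q_n(\delta)|\leq18$.
\item If $\gamma$ misses one of the midpoints, then $|q_n(\gamma)|\leq3$.
\end{enumerate}
\end{lem}

\begin{proof}
Homotopic paths have the same reduced path. Reversing a path reverses its word
and exchanges $L$ with $R$, which gives (1).

Cutting a reduced path in two replaces at most one run by at most two runs, and
leaves the others intact. So the total count changes by at most $3$. The
segments corresponding to $\gamma$, $\delta$ and $\gamma\delta$ are the sides of
a possibly degenerate tripod in the tree. Cut all three at its centre. The six
pieces cancel in pairs by (1), and (2) follows. In (3) the loop $\gamma$ is
homotopic to $\tau\delta\tau^{-1}$ for some path $\tau$, so (1) and (2) apply.

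If $\gamma$ misses $m_i$, so does its reduced path, because a path in a tree
covers the segment between its ends. Apart from its first and last turn, the
reduced path then goes round the circle $e_{i+1}\cup e_{i+2}$ in one direction,
and all these turns have the same letter. The word has at most three runs, which
proves (4).
\end{proof}

\subsection{Averaging over triples}

The group $\B G$ acts diagonally on $X$ and preserves Lebesgue measure. For
$f\in\B G$ and $x\in X$, choose an isotopy $\varphi_s$ in $\B G$ from the
identity to $f$ and let
$$
q_n(f,x)=q_n\bigl(s\mapsto\varphi_s(x)\bigr).
$$
The choice does not matter, by Alexander's trick. Indeed,
$|t\varphi_s(z/t)-z|\leq2t$ for $z\in\B C$. So $(s,t)\mapsto t\varphi_s(x/t)$
extends to a continuous map $[0,1]^2\to X$, equal to $x$ on the sides $s=0$ and
$t=0$. Our path is therefore homotopic, relative to its endpoints, to
$t\mapsto tf(x/t)$, which depends only on $f$ and $x$. Concatenating isotopies
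and using Lemma~\ref{L:count}(2), we get
\begin{equation}\label{eq:cocycle}
|q_n(fg,x)-q_n(f,g(x))-q_n(g,x)|\leq9 .
\end{equation}

\begin{lem}\label{L:bounded}
For each $f\in\B G$ the function $x\mapsto q_n(f,x)$ is measurable and bounded.
\end{lem}

\begin{proof}
Locally in $x$, the ends of the lifted path can be chosen to vary continuously.
The word depends only on which vertices or open edges contain these ends. This
gives measurability.

By \eqref{eq:cocycle}, it suffices to prove boundedness for the time-one map of
an autonomous flow $h_t$. Let $\Lambda$ be a Lipschitz constant of its vector
field. The difference $u(t)=h_t(x_i)-h_t(x_j)$ satisfies
$|u'|\leq\Lambda|u|$, so each angle $\theta_i(h_t(x))$ varies with speed at most
$2\Lambda$. Crossing an edge of $\Theta$ requires an angle to change by $\pi$.
Hence the word has at most $1+2\Lambda/\pi$ letters.
\end{proof}

Let $\Omega\subset X$ be the set of triples in $\B D^2$, and let
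$V=\vol(\Omega)=\pi^3$.

\begin{thm}\label{T:key}
Let $Y\subset\Omega$ be measurable, and let $g_1,\dots,g_\ell\in\B G$ be
autonomous diffeomorphisms, each mapping $Y$ onto itself. Then for every $n$
$$
\Bigl|\int_Yq_n(g_1\cdots g_\ell,x)\,dx\Bigr|\leq18\,\ell\,\vol(Y).
$$
\end{thm}

\section{Proofs}

\subsection{Triangles carried by an autonomous flow}

\begin{lem}\label{L:autonomous}
If $h$ is autonomous, then for almost every $x\in\Omega$ the sequence
$q_n(h^N,x)$, $N\geq1$, is bounded.
\end{lem}

\begin{proof}
Let $h_t$ be the flow of a function $H$ with $h_1=h$. By Sard's theorem the
critical values of $H$ form a null set. Since $H$ is a local coordinate wherever
$dH\neq0$, almost every point is either critical or lies on a regular level.
Critical points are at rest. A regular level is a compact one-manifold on which
$X_H$ does not vanish, so it is a union of periodic orbits. Points and smooth
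circles have zero area. By Fubini's theorem, for almost every $x$ the orbits of
$x_1,x_2,x_3$ are therefore pairwise disjoint, and each is a point or a simple
closed curve.

Fix such an $x$. As the orbits are disjoint, the formula
$$
F(t_1,t_2,t_3)=\bigl(h_{t_1}(x_1),h_{t_2}(x_2),h_{t_3}(x_3)\bigr)
$$
defines a continuous map $F\colon\B R^3\to X$. Let $T_i$ be the least period of
$x_i$, with $T_i=1$ if $x_i$ is at rest. Let $\lambda_i$ be the loop in $X$ in
which $x_i$ follows the flow for time $T_i$ while the other two points stay
fixed. We claim that
\begin{equation}\label{eq:simple}
|q_n(\lambda_i^N)|\leq21\qquad\text{for all }N\geq0 .
\end{equation}
We may assume that $i=3$ and that $x_3$ is not at rest. Its orbit divides the
sphere $\B C\cup\{\infty\}$ into two discs, one of which contains at most one of
the points $x_1,x_2,\infty$. Within this disc the orbit can be shrunk, avoiding
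$x_1,x_2,\infty$, into an arbitrarily small neighbourhood of a point. The shrunk
loop misses one of the three intervals into which $x_1$ and $x_2$ divide their
line. By \eqref{eq:middle}, $p\circ\lambda_3$ is thus freely homotopic to a loop
missing a midpoint, and so are its powers. Now Lemma~\ref{L:count}(3) and (4)
give \eqref{eq:simple}.

Given $N$, write $N=N_iT_i+s_i$ with $N_i$ an integer and $0\leq s_i<T_i$. The
path defining $q_n(h^N,x)$ is the image under $F$ of the segment from the origin
to $(N,N,N)$. Deform this segment into a broken line which reaches
$(N_1T_1,N_2T_2,N_3T_3)$ one coordinate at a time and then goes straight to
$(N,N,N)$. Since $F$ is periodic, the path becomes
$$
\lambda_1^{N_1}\lambda_2^{N_2}\lambda_3^{N_3}\,\sigma,\qquad
\sigma(t)=F(ts_1,ts_2,ts_3),\quad 0\leq t\leq1 .
$$
A lift of $p\circ F$ to the tree is bounded on the compact box
$\prod_i[0,T_i]$. So the length of the word of $\sigma$ is bounded independently
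of $N$. The lemma follows from \eqref{eq:simple} and Lemma~\ref{L:count}(2).
\end{proof}

\subsection{Proof of Theorem \ref{T:key}}

Put $I(f)=\int_Yq_n(f,x)\,dx$. If $g(Y)=Y$, then integrating
\eqref{eq:cocycle} gives
\begin{equation}\label{eq:qm}
|I(fg)-I(f)-I(g)|\leq9\vol(Y).
\end{equation}
Let $h$ be one of $g_1,\dots,g_\ell$. By \eqref{eq:qm} we have
$|I(h)-I(h^N)/N|\leq9\vol(Y)$. By \eqref{eq:cocycle} and Lemma~\ref{L:bounded},
the functions $q_n(h^N,\cdot)/N$ are uniformly bounded. By
Lemma~\ref{L:autonomous} they tend to zero almost everywhere. Hence
$I(h^N)/N\to0$, and $|I(h)|\leq9\vol(Y)$. Applying \eqref{eq:qm} another
$\ell-1$ times, we obtain
$|I(g_1\cdots g_\ell)|\leq\bigl(9\ell+9(\ell-1)\bigr)\vol(Y)$.
\qed

\subsection{Evaluation on twists}\label{SS:twists}

Fix $k$. Choose $k$ disjoint closed discs in $\B D^2$ of the same radius $5r$,
with centres $z_1,\dots,z_k$. Let $A_j$ and $B_j$ be the open discs of radius
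$3r$ centred at $z_j-2r$ and $z_j+2r$ (Figure~\ref{F}). Put
$$
U_j=(A_j\setminus\overline{B_j})\times(A_j\cap B_j)\times
(B_j\setminus\overline{A_j}),
$$
and let $E_j\subset\Omega$ be the set of triples that lie in $U_j$ after
renumbering. The sets $E_j$ are disjoint and have a common volume $\kappa>0$.

For $0<\varepsilon<r$, the \emph{collar} of $A_j$ or $B_j$ is the closed annulus
of points at distance between $3r-\varepsilon$ and $3r$ from its centre. Let
$Y\subset\Omega$ be the set of triples with at least one point in one of the
$2k$ collars. Fix $\varepsilon$ so small that
\begin{equation}\label{eq:thin}
\eta:=\vol(Y)\leq\frac{\kappa}{74k}.
\end{equation}

Take a smooth function $\omega$ on $[0,\infty)$ which equals $2\pi$ on
$[0,3r-\varepsilon]$ and vanishes on $[3r,\infty)$. Let $\rho$ be the distance
to the centre of $A_j$. The flow of the Hamiltonian
$-\int_\rho^\infty s\,\omega(s)\,ds$ rotates the circle of radius $\rho$ with
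angular velocity $\omega(\rho)$. Call its time-one map $a_j$. Define $b_j$ in
the same way, using $B_j$ and $-\omega$. These maps fix every point outside the
collars, so they preserve $Y$. Set
$$
f_j=b_j\,a_j^{\,j+1},\qquad \Psi(d)=f_1^{d_1}\cdots f_k^{d_k}.
$$
The $f_j$ have disjoint supports, so $\Psi$ is a homomorphism. By construction,
\begin{equation}\label{eq:upper}
\Psi(d)\text{ is a product of $2|d|$ autonomous maps preserving }Y .
\end{equation}

\begin{lem}\label{L:twists}
For $x\in\Omega\setminus Y$, $d\in\B Z^k$ and $1\leq i\leq k$,
$$
\bigl|q_{2i+2}(\Psi(d),x)-d_i\,\B 1_{E_i}(x)\bigr|\leq18 .
$$
\end{lem}

\begin{proof}
For each of the $2k$ discs, the corresponding flow rotates the points of $x$
inside that disc rigidly through one full turn, and fixes the others. This gives
a loop in $X$ based at $x$. The path defining $q_{2i+2}(\Psi(d),x)$ is a
concatenation of these loops and their inverses.

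Call a disc \emph{active} if it contains exactly two points of $x$. The loop of
an inactive disc is null-homotopic in $\Theta$. Indeed, if the disc contains
none or all of the points, the shape of the triangle does not change. If it
contains one, that point moves in a disc avoiding the other two. The loop of an
active disc which does not contain $x_l$ misses $m_l$, by \eqref{eq:middle} and
the convexity of the disc.

Suppose first that all active discs, if there are any, contain the same pair of
points. Then $x\notin E_i$, and the projected path is homotopic to one missing a
midpoint. The claim follows from Lemma~\ref{L:count}(4).

Otherwise two active discs contain different pairs. These pairs share a point,
so the discs are $A_j$ and $B_j$ for some $j$. After renumbering, $x\in U_j$,
and no other disc contains a point of $x$. For any $y\in U_j$, let $\alpha_y$ be
the loop which turns $y_1,y_2$ once counterclockwise about the centre of $A_j$
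and fixes $y_3$. Let $\beta_y$ be the loop which turns $y_2,y_3$ once clockwise
about the centre of $B_j$ and fixes $y_1$. Our path is
$(\alpha_x^{\,j+1}\beta_x)^{d_j}$. Since $U_j$ is connected, it is freely
homotopic to $(\alpha_y^{\,j+1}\beta_y)^{d_j}$, where
$$
y=(z_j-4r,\;z_j,\;z_j+4r).
$$
Along $\alpha_y$ and along $\beta_y$ the triangle is clockwise during the first
half-turn and counterclockwise during the second. After half a turn the points
are collinear, with the first point in the middle for $\alpha_y$ and the third
for $\beta_y$. So the reduced paths and their words are
\begin{align*}
\alpha_y&\colon\ m_2\to v_-\to m_1\to v_+\to m_2, && LL,\\
\beta_y&\colon\ m_2\to v_-\to m_3\to v_+\to m_2, && RR.
\end{align*}
Both leave $m_2$ towards $v_-$ and return from $v_+$, so concatenating them
causes no backtracking. For $d_j\geq0$ the word of
$(\alpha_y^{\,j+1}\beta_y)^{d_j}$ is therefore $(L^{2j+2}R^2)^{d_j}$. The value
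of $q_{2i+2}$ on this loop is $d_j$ if $i=j$ and $0$ otherwise, that is,
$d_i\B 1_{E_i}(x)$. The same holds for $d_j<0$ by Lemma~\ref{L:count}(1). Now
apply Lemma~\ref{L:count}(3).
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

The upper bound follows from \eqref{eq:upper}. For the lower bound put
$$
\Phi_i(f)=\int_\Omega q_{2i+2}(f,x)\,dx .
$$
Theorem~\ref{T:key}, applied to the set $\Omega$ and a shortest factorization of
$f$, gives
\begin{equation}\label{eq:lipschitz}
|\Phi_i(f)|\leq18V\,\|f\|_{\Aut}.
\end{equation}
To estimate $\Phi_i(\Psi(d))$, split the integral in two. On $\Omega\setminus Y$
use Lemma~\ref{L:twists}. On $Y$ use Theorem~\ref{T:key} with the factorization
\eqref{eq:upper}. The result is
\begin{equation}\label{eq:value}
\bigl|\Phi_i(\Psi(d))-d_i\vol(E_i\setminus Y)\bigr|\leq18V+36\,\eta\,|d| .
\end{equation}
Since $\vol(E_i\setminus Y)\geq\kappa-\eta$, the last two inequalities yield
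$$
(\kappa-\eta)\,|d_i|\leq18V\bigl(\|\Psi(d)\|_{\Aut}+1\bigr)+36\,\eta\,|d| .
$$
Sum over $i$. By \eqref{eq:thin} we have $(36k+1)\eta\leq\kappa/2$, so
$$
c\,|d|\leq\|\Psi(d)\|_{\Aut}+1,\qquad\text{where }c=\frac{\kappa}{36kV}.
$$
Finally, replace $d$ by $Nd$, use
$\|\Psi(Nd)\|_{\Aut}\leq N\|\Psi(d)\|_{\Aut}$, divide by $N$ and let
$N\to\infty$. This gives $c\,|d|\leq\|\Psi(d)\|_{\Aut}$.
\qed

\section{Further consequences}

Two more statements from \cite{BK} follow from the same estimates.

\subsection{Quasi-morphisms vanishing on autonomous diffeomorphisms}

A function $\Phi\colon\B G\to\B R$ is a \emph{quasi-morphism} if
$\Phi(fg)-\Phi(f)-\Phi(g)$ is bounded. In that case
$\overline\Phi(f)=\lim_{N\to\infty}\Phi(f^N)/N$ exists and is a quasi-morphism
which is \emph{homogeneous}, that is, a homomorphism on each cyclic subgroup
\cite[Section 2.2]{C}.

\begin{cor}
The homogeneous quasi-morphisms on $\B G$ that vanish on all autonomous elements
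form a space of infinite dimension.
\end{cor}

\begin{proof}
Each $\Phi_i$ is a quasi-morphism by \eqref{eq:qm}, and $\overline\Phi_i$
vanishes on autonomous elements by \eqref{eq:lipschitz}. For any $k$, applying
\eqref{eq:value} to the powers of $f_j$ gives
$$
\bigl|\overline\Phi_i(f_j)-\delta_{ij}\vol(E_i\setminus Y)\bigr|\leq36\,\eta,
\qquad 1\leq i,j\leq k .
$$
By \eqref{eq:thin} the matrix $\bigl(\overline\Phi_i(f_j)\bigr)$ is strictly
diagonally dominant, hence invertible. So
$\overline\Phi_1,\dots,\overline\Phi_k$ are linearly independent.
\end{proof}

\subsection{The kernel of the Calabi homomorphism}

The Calabi homomorphism $\Cal\colon\B G\to\B R$ takes the value $t\int H$ on the
time-$t$ map of $H$. Choose $H$ with integral $1$ and with support disjoint from
all $\overline{A_j}$ and $\overline{B_j}$, and let $h_t$ be its flow. Then
$$
\Psi'(d)=\Psi(d)\,h_{-\Cal(\Psi(d))}
$$
is a homomorphism from $\B Z^k$ to $\ker\Cal$. The norms of $\Psi'(d)$ and
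$\Psi(d)$ differ by at most $1$. Passing to multiples of $d$ as before, we get
$c\,|d|\leq\|\Psi'(d)\|_{\Aut}\leq3\,|d|$. Thus the embedding can be taken
inside the Calabi kernel.

\end{document}
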